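# A short direct proof of the overdetermined Cauchy–Kowalevsky theorem of Baouendi, Ebenfelt and Zaitsev

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baouendi, Ebenfelt and Zaitsev characterized the analytic systems $\partial u/\partial t^\alpha=F_\alpha(y,t,u,u_y)$ that are solvable for all analytic data on $t=t_0$. Their proof uses Cartan–Kähler theory. We prove the full theorem from the chain rule, Euler's identity and the Leibniz rule. No existence theorem is quoted, not even the classical Cauchy–Kowalevsky theorem, which is obtained as a special case.

## 1. The theorem

Let $1\le k<n$. Write $x=(y,t)\in\mathbb R^n$, with $y=(y^1,\dots,y^k)$ and $t=(t^{k+1},\dots,t^n)$. The indices $i,j$ run over $1,\dots,k$, and $\alpha,\beta$ run over $k+1,\dots,n$. Put $\partial_i=\partial/\partial y^i$, $\partial_\alpha=\partial/\partial t^\alpha$ and $u_y=(\partial_1u,\dots,\partial_ku)$. "Analytic" means real-analytic.

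Let $U\subset\mathbb R^n\times\mathbb R^m\times(\mathbb R^m)^k$ be open, with coordinates $(x,p,q)$, where $q=(q_1,\dots,q_k)$. Let $F_\alpha:U\to\mathbb R^m$ be analytic. *Data at* $z_0=(x_0,p_0,q_0)\in U$, where $x_0=(y_0,t_0)$, means an analytic $\mathbb R^m$-valued germ $a$ at $y_0$ with $a(y_0)=p_0$ and $a_y(y_0)=q_0$. Consider the Cauchy problem

$$
\partial_\alpha u=F_\alpha(x,u,u_y)\quad(\alpha=k+1,\dots,n),\qquad u(y,t_0)=a(y).\tag{1}
$$

An *approximate solution* is an analytic germ $u$ at $x_0$ that satisfies the differential equations up to $O(|x-x_0|^2)$ and the initial condition up to $O(|y-y_0|^3)$.

Using the $m\times m$ Jacobian matrices $P_\alpha=\partial F_\alpha/\partial p$ and $Q^i_\alpha=\partial F_\alpha/\partial q_i$, define on $U$

$$
\Phi_{\alpha\beta}=\frac{\partial F_\alpha}{\partial t^\beta}+P_\alpha F_\beta+\sum_iQ^i_\alpha\Big(\frac{\partial F_\beta}{\partial y^i}+P_\beta q_i\Big),
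\qquad
\Psi^{ij}_{\alpha\beta}=Q^i_\alpha Q^j_\beta+Q^j_\alpha Q^i_\beta .
$$

These are the functions $\Phi$ and $\Psi$ of [BEZ] in matrix notation.

**Theorem** ([BEZ, Theorem 1.1]). *The following are equivalent.*

**(i)** *For every $z_0\in U$ and all data at $z_0$, problem (1) has a unique analytic solution germ at $x_0$.*

**(ii)** *For every $z_0\in U$ and all data at $z_0$, problem (1) has an approximate solution.*

**(iii)** *$\Phi_{\alpha\beta}=\Phi_{\beta\alpha}$ and $\Psi^{ij}_{\alpha\beta}=\Psi^{ij}_{\beta\alpha}$ on $U$, for all $\alpha,\beta,i,j$.*

## 2. Earlier proofs, and what is new

The substantial part of the theorem is existence. I know of three earlier routes to it.

1. **The original proof** [BEZ, §§4–7] shows that approximate solvability survives tilting the initial plane. It then passes to an exterior differential system, computes polar spaces, proves Kähler regularity, and applies the Cartan–Kähler theorem $n-k$ times.

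2. **Riquier's theory** ([Riq]; see [Rit, Chapter VIII]) applies once the system is shown to be passive. The work is then done by a much more general existence theorem.

3. **Successive Cauchy problems** give the simplest of the three routes. One specializes the proof of the Cartan–Kähler theorem [BCG, Chapter III] to (1), adding the variables $t^\alpha$ one at a time. Each step uses Cauchy–Kowalevsky existence for the new equation. It then uses uniqueness for an auxiliary linear system to show that the earlier equations persist.

The third route assumes the case $k=n-1$ of the theorem, and all its analysis lies in that case. The textbook proof of that case reduces to a quasilinear system and solves a majorant equation [E, §4.6]. Other proofs use a fixed point theorem [W] or the implicit function theorem in Banach spaces [C].

**What is new** here is the proof, not the statement. After a chain-rule identity, which every route needs in some form, existence takes two short steps.

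* **Formal solution (§4).** We solve only the radial combination of the equations. The error in each original equation then satisfies the identity (6), whose lowest-order term shows that the error is zero. There is no induction on the number of variables and there are no intermediate Cauchy problems.

* **Convergence (§5).** After a rescaling, convergence is an induction of the form "if the seminorms of level $N$ are at most $1$, so are those of level $N+1$". It applies directly to the nonlinear overdetermined system. It needs no quasilinear reduction, majorant equation, Lipschitz estimate or completeness argument.

Thus both the reduction to Cauchy–Kowalevsky and that theorem itself are replaced by direct calculations.

The tools have classical sources. Integration along rays is Mayer's device for total differential equations [M]. Our seminorms are truncations of Gårding's least majorant [G], a series in the sum $X$ of the variables, evaluated at $X=1$. Algebras defined by majorants are used in [W], and rescaling to make the right-hand side small is standard. The necessity argument in §3 is essentially that of [BEZ, §3].

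## 3. The chain-rule identity and necessity

Let $u$ be an analytic germ or a formal power series at $x_0$, with $z_0=(x_0,u(x_0),u_y(x_0))\in U$. For $H$ analytic near $z_0$, write $H[u]=H(x,u,u_y)$. In the formal case this means substitution into the Taylor series of $H$ at $z_0$, which is legitimate because $(x,u,u_y)-z_0$ has no constant term. Put

$$
\begin{aligned}
E_\alpha&=\partial_\alpha u-F_\alpha[u],\\
L_\alpha w&=P_\alpha[u]\,w+\sum_iQ^i_\alpha[u]\,\partial_iw,\\
C_{\alpha\beta}&=\Phi_{\alpha\beta}[u]+\tfrac12\sum_{i,j}\Psi^{ij}_{\alpha\beta}[u]\,\partial_i\partial_ju .
\end{aligned}
$$

Note that the linear operators $L_\alpha$ contain no $t$-derivatives. The chain rule and $\partial_\beta u=F_\beta[u]+E_\beta$ give

$$
\begin{aligned}
\partial_\beta(F_\alpha[u])&=\frac{\partial F_\alpha}{\partial t^\beta}[u]+L_\alpha(F_\beta[u])+L_\alpha E_\beta,\\
\partial_i(F_\beta[u])&=\frac{\partial F_\beta}{\partial y^i}[u]+P_\beta[u]\,\partial_iu+\sum_jQ^j_\beta[u]\,\partial_i\partial_ju .
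\end{aligned}
$$

By the second line, the first two terms on the right of the first line add up to $C_{\alpha\beta}$. Differentiating $\partial_\alpha u=F_\alpha[u]+E_\alpha$ therefore gives

$$
\partial_\beta\partial_\alpha u=C_{\alpha\beta}+L_\alpha E_\beta+\partial_\beta E_\alpha .\tag{2}
$$

**Proof of (i) ⇒ (ii).** A solution is an approximate solution. ∎

**Proof of (ii) ⇒ (iii).** Fix $z_0\in U$ and arbitrary vectors $s_{ij}=s_{ji}\in\mathbb R^m$. Take quadratic data at $z_0$ with $\partial_i\partial_ja=s_{ij}$, and let $u$ be an approximate solution. The $E_\alpha$ and their first derivatives vanish at $x_0$, and $\partial_i\partial_ju(x_0)=s_{ij}$. So (2) gives

$$
\partial_\beta\partial_\alpha u(x_0)=\Phi_{\alpha\beta}(z_0)+\tfrac12\sum_{i,j}\Psi^{ij}_{\alpha\beta}(z_0)\,s_{ij}.
$$

The left side is symmetric in $\alpha,\beta$. Taking $s=0$ proves the symmetry of $\Phi_{\alpha\beta}(z_0)$. Now let one entry $s_{ij}=s_{ji}$ be arbitrary and the others zero. Since $\Psi^{ij}_{\alpha\beta}=\Psi^{ji}_{\alpha\beta}$, this proves the symmetry of $\Psi^{ij}_{\alpha\beta}(z_0)$ in $\alpha,\beta$. ∎

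It remains to prove (iii) ⇒ (i). Fix data $a$ at $z_0\in U$, and translate so that $x_0=0$.

## 4. The formal solution

**Proposition 1.** *If (iii) holds, then (1) has exactly one formal power series solution.*

*Proof.* For a formal series $f$, let $f^{(N)}$ be its homogeneous part of degree $N$ in $t$. By Euler's identity, the operator $\sum_\alpha t^\alpha\partial_\alpha$ multiplies $f^{(N)}$ by $N$.

Every solution of (1) satisfies

$$
u^{(0)}=a,\qquad \sum_\alpha t^\alpha E_\alpha=0 .\tag{3}
$$

The second equation is equivalent to

$$
N\,u^{(N)}=\sum_\alpha t^\alpha\,(F_\alpha[u])^{(N-1)}\qquad(N\ge1).\tag{4}
$$

Since $F_\alpha[u]$ contains no $t$-derivatives of $u$, the right side depends only on $u^{(0)},\dots,u^{(N-1)}$. So (3) has exactly one formal solution $u$. This proves uniqueness. We now show that this $u$ has $E_\beta=0$ for every $\beta$.

By (iii), $C_{\alpha\beta}=C_{\beta\alpha}$. Comparing (2) with the same identity for $\alpha$ and $\beta$ exchanged, we get

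$$
(\partial_\beta-L_\beta)E_\alpha=(\partial_\alpha-L_\alpha)E_\beta .\tag{5}
$$

Apply $\partial_\beta-L_\beta$ to $\sum_\alpha t^\alpha E_\alpha=0$. Since $L_\beta$ commutes with multiplication by $t^\alpha$, the result is $E_\beta+\sum_\alpha t^\alpha(\partial_\beta-L_\beta)E_\alpha=0$. By (5), this says

$$
E_\beta+\sum_\alpha t^\alpha\partial_\alpha E_\beta=\sum_\alpha t^\alpha L_\alpha E_\beta .\tag{6}
$$

Suppose $E_\beta\ne0$, and let $N$ be least with $E_\beta^{(N)}\neq0$. The part of $t$-degree $N$ on the left of (6) is $(1+N)E_\beta^{(N)}\ne0$. On the right it is zero, because $L_\alpha$ does not lower the $t$-degree and $t^\alpha$ raises it. This is a contradiction. ∎

## 5. Convergence

For a scalar formal series $f$ and integers $d,N\ge0$, put

$$
\mu_{d,N}(f)=\max\big\{|\partial_y^I\partial_t^Jf(0)|:\ |I|+|J|=d,\ |J|\le N\big\},
\qquad
\|f\|_N=\sum_{d\ge0}\frac{\mu_{d,N}(f)}{d!}\in[0,\infty].
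$$

The triangle inequality holds for $\|\cdot\|_N$, also for infinite sums that converge coefficientwise. The constant $1$ and each coordinate function have $\|\cdot\|_N\le1$.

**Lemma.**

**(a)** *If $\|f\|_N$ and $\|g\|_N$ are finite, then $\|fg\|_N\le\|f\|_N\|g\|_N$.*

**(b)** *If $f(y,0)=0$, then $\|f\|_{N+1}$ and each $\|\partial_if\|_{N+1}$ are at most $\sum_\alpha\|\partial_\alpha f\|_N$.*

*Proof.* (a) A derivative of order $d$ of $fg$ is a sum of $2^d$ products. In $\binom de$ of them, exactly $e$ differentiations fall on $f$. Neither factor receives more $t$-derivatives than $fg$ does. Hence

$$
\mu_{d,N}(fg)\le\sum_{e=0}^d\binom de\,\mu_{e,N}(f)\,\mu_{d-e,N}(g).
$$

Divide by $d!$ and sum over $d$.

(b) Let $|I|+|J|=d$ and $|J|\le N+1$. If $J=0$, then $\partial_y^If$ and $\partial_y^I\partial_if$ vanish at $0$. In particular, the terms with $d=0$ contribute nothing. If $J\ne0$, write $\partial_y^I\partial_t^J=D\partial_\alpha$, where $D$ has order $d-1$ and contains at most $N$ derivatives in $t$. Then

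$$
\partial_y^I\partial_t^Jf=D(\partial_\alpha f),\qquad
\partial_y^I\partial_t^J(\partial_if)=(D\partial_i)(\partial_\alpha f).
$$

So for $d\ge1$,

$$
\mu_{d,N+1}(f)\le\sum_\alpha\mu_{d-1,N}(\partial_\alpha f),\qquad
\mu_{d,N+1}(\partial_if)\le\sum_\alpha\mu_{d,N}(\partial_\alpha f).
$$

Divide by $d!$ and sum over $d$, using $d!\ge(d-1)!$ in the first case. ∎

**Proposition 2.** *Every formal solution $u$ of (1) converges near $0$.*

*Proof.* The maps $H_\alpha(y,t,p,q)=F_\alpha(y,t,a(y)+p,a_y(y)+q)$ are analytic at the origin. For $0<\varepsilon\le1$, set

$$
v(y,t)=\varepsilon^{-2}\big(u(\varepsilon y,\varepsilon^3t)-a(\varepsilon y)\big),
\qquad
G_\alpha(y,t,p,q)=\varepsilon\,H_\alpha(\varepsilon y,\varepsilon^3t,\varepsilon^2p,\varepsilon q).
$$

Then (1) becomes

$$
\partial_\alpha v=G_\alpha(x,v,v_y),\qquad v(y,0)=0.\tag{7}
$$

Let $S$ be the sum of the absolute values of all Taylor coefficients at $0$ of all components of all the $G_\alpha$. The Taylor series of the $H_\alpha$ converge absolutely near $0$, so $S=O(\varepsilon)$ as $\varepsilon\to0$. Fix $\varepsilon$ with $S\le1$.

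*Claim: for every $N$, all components of $v$ and $v_y$ have $\|\cdot\|_N\le1$.*

For $N=0$ these seminorms vanish, since $v(y,0)=0$. Assume the claim for $N$. By part (a) of the Lemma, every monomial in the components of $(x,v,v_y)$ has $\|\cdot\|_N\le1$. Expanding the right side of (7) in these monomials shows that each component $f$ of $v$ satisfies

$$
\sum_\alpha\|\partial_\alpha f\|_N\le S\le1 .
$$

Part (b) now gives the claim for $N+1$.

Taking $N=|K|$ in the claim, we obtain $|\partial_x^Kf(0)|\le|K|!$ for every component $f$ of $v$ and every multi-index $K$. Let $|x|_1$ be the sum of the absolute values of the coordinates of $x$. By the multinomial theorem,

$$
\sum_K\frac{|\partial_x^Kf(0)|}{K!}\,|x^K|\le\sum_K\frac{|K|!}{K!}\,|x^K|=\sum_{d\ge0}|x|_1^d<\infty\qquad\text{if }|x|_1<1 .
$$

So $v$ converges near $0$, and hence so does $u$. ∎

**Proof of (iii) ⇒ (i).** Proposition 1 gives a formal solution. By Proposition 2 it converges, so its sum is an analytic solution of (1). The Taylor series of any other analytic solution is also a formal solution, so the two germs agree by Proposition 1. This completes the proof of the Theorem. ∎

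## 6. Remarks

**The classical case.** For $k=n-1$, condition (iii) is automatic and (3) is already equivalent to (1). The recursion (4) and §5 then form a complete proof of the Cauchy–Kowalevsky theorem for fully nonlinear first-order systems.

**If the classical theorem is granted.** In that case §5 can be replaced by one application of it. If $u$ is a formal solution of (1), then $w(s,y,t)=u(y,st)$ is the unique formal solution of the determined problem

$$
\partial_sw=\sum_\alpha t^\alpha F_\alpha(y,st,w,w_y),\qquad w(0,y,t)=a(y).
$$

So $w$ converges, and fixing a small $s\neq0$ shows that $u$ converges.

**An explicit domain.** Let $c^A_{\alpha,\nu}$ be the Taylor coefficients of the components $H^A_\alpha$. Suppose $\sum_{A,\alpha,\nu}|c^A_{\alpha,\nu}|\rho^{|\nu|}\le M$, where $0<\rho\le1$ and $M>0$. Then $S\le\varepsilon M$ for $\varepsilon\le\rho$, so we may take $\varepsilon=\min(\rho,1/M)$. The series $u-a$ then converges for $|y|_1/\varepsilon+|t|_1/\varepsilon^3<1$. The whole proof also works unchanged for holomorphic $F_\alpha$ and $a$.
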